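\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CL}{\mathcal{L}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{On exact saturation in NSOP$_1$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory has exact saturation at $\kappa$ if it has a model which is $\kappa$-saturated but not $\kappa^+$-saturated. We prove that every NSOP$_1$ theory $T$ has exact saturation at every singular $\kappa$ with $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. The proof uses a local rank attached to a formula and a global invariant type, a variant of the rank of Dobrowolski and Hoffmann.

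For simple theories we obtain exact saturation in ZFC, at every singular cardinal of cofinality greater than $|T|$. This removes both set-theoretic assumptions, $2^\kappa=\kappa^+$ and $\square_\kappa$, from a theorem of Kaplan, Shelah and Simon.

Finally, we isolate the two properties of an invariant type on which the first proof depends. They can hold in theories with SOP$_1$.
\end{abstract}

\maketitle

\section{Introduction}

Much of classification theory rests on tests which do not mention formulas and yet detect their combinatorics. One such test goes back to Shelah (\cite{Sh900}). A complete theory $T$ has \emph{exact saturation} at a cardinal $\kappa$ if some model of $T$ is $\kappa$-saturated but not $\kappa^+$-saturated. The interesting case is that of singular $\kappa$. An algebraically closed field of transcendence degree $\kappa$ is such a model. On the other hand, the cofinalities of a cut are regular, so every $\kappa$-saturated dense linear order is $\kappa^+$-saturated. The problem is to determine which theories behave in the first way.

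Kaplan, Shelah and Simon studied this problem in \cite{KSS}. Assuming $2^\kappa=\kappa^+$ and $\kappa>|T|$, they showed that an NIP theory has exact saturation at $\kappa$ if and only if it is not distal. They also showed that a simple theory has exact saturation at $\kappa$, provided that $\cf\kappa>|T|$, $2^\kappa=\kappa^+$ and Jensen's principle $\square_\kappa$ holds. Kaplan, Ramsey and Shelah (\cite{KRScrit}) extended the second result, again using $\square_\kappa$, to the theories with the independence property which they call \emph{unshreddable}. They also showed that the independence property alone does not suffice.

The next class to examine is that of NSOP$_1$ theories. It contains the simple theories, it carries a good independence relation (\cite{KR}), and it is now known to coincide with NSOP$_2$ and NSOP$_3$ (\cite{Mut}, \cite{Che}). As far as we know, it was open whether all such theories have exact saturation, even if $V=L$. The constructions of \cite{KSS} and \cite{KRScrit} need local character along arbitrary chains of models. This fails in NSOP$_1$ theories, and so does unshreddability (Example \ref{ex:function}). Our results are the following.

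\begin{thmA}
Let $T$ be NSOP$_1$ and let $\kappa$ be a singular cardinal such that $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. Then $T$ has exact saturation at $\kappa$.
\end{thmA}

\begin{thmB}[ZFC]
Let $T$ be simple and let $\kappa$ be a singular cardinal with $\cf\kappa>|T|$. Then $T$ has exact saturation at $\kappa$. If $T$ is supersimple, this holds for every singular $\kappa>|T|$.
\end{thmB}

Under GCH, Theorem A covers every singular cardinal of cofinality greater than $|T|$. Since it does not use $\square_\kappa$, it also applies above a strongly compact cardinal. Stable theories are known to have exact saturation in ZFC (\cite{KSS}), so in both theorems our task is the unstable case.

We phrase the proof of Theorem A using a variant of the rank of Dobrowolski and Hoffmann (\cite{DH}). They index a local rank by a formula together with a global invariant type $q$, and they measure only those dividing patterns which follow $q$. This rank is finite in NSOP$_1$ theories, in spite of the failure of base monotonicity. We argue as follows. As in \cite{KSS}, we omit a type over a long Morley sequence, here in a fixed type $q$, and realize small types by the independence theorem. However, we do not try to keep long parts of the sequence indiscernible. We only keep them \emph{patterns} for $q$, in a sense somewhat wider than that of \cite{DH}. The corresponding rank is still finite, so one instance of a formula can spoil only finitely many terms of a pattern. The other ingredient is to give each term of the sequence its own base. A term is then responsible for a single amalgamation problem, the bases need not be nested, and the need for $\square_\kappa$ disappears.

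We do not know whether $2^\kappa=\kappa^+$ can be dropped from Theorem A, and we do not settle the analogous problem for pseudo-elementary classes. Both questions are stated at the end.

Here is the plan. Section \ref{sec:basics} collects the facts we quote. In Section \ref{sec:rank} we define the rank and relate it to Kim-independence. Theorem A is proved in Section \ref{sec:main} and Theorem B in Section \ref{sec:simple}. Section \ref{sec:examples} contains examples, and in Section \ref{sec:beyond} we leave the class of NSOP$_1$ theories.

\section{Basics about NSOP$_1$}\label{sec:basics}

Throughout, $T$ is a complete $\CL$-theory with infinite models, and $\FC$ is a monster model much larger than all the cardinals we consider. Models are small elementary substructures of $\FC$. Tuples may be infinite, juxtaposition denotes union, and we suppress sorts.

Let $q(y)$ be a global type invariant over a model $M_0$, and let $A\supseteq M_0$. A \emph{Morley sequence in $q$ over $A$} is a sequence with $a_i\models q|_{Aa_{<i}}$ for all $i$. Such a sequence is $A$-indiscernible. For length $\omega$, its type over $A$ is the restriction of a global $M_0$-invariant type $q^{\otimes\omega}$. A formula $\varphi(x,y)\in\CL(A)$ \emph{$q$-divides over $A$} if $\{\varphi(x,a_i)\mid i<\omega\}$ is inconsistent for such a sequence.

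\begin{definition}
A formula $\varphi(x,a)$ \emph{Kim-divides} over a model $M$ if $\varphi(x,y)$ $q$-divides over $M$ for some global $M$-invariant $q\supseteq\tp(a/M)$. We write $b\ind^K_M a$ if $\tp(b/Ma)$ implies no finite disjunction of formulas which Kim-divide over $M$.
\end{definition}

We need two things about NSOP$_1$ theories. First, they do not have the strict order property, so by Shelah's theorem the unstable ones have the independence property. Second, they satisfy the following fact, in which (1)--(5) are from \cite{KR} and (6) is from \cite{KRtrans}.

\begin{fact}\label{fact:kim}
Let $T$ be NSOP$_1$ and let $M\preceq N$ be models.
\begin{enumerate}
\item Let $q\supseteq\tp(a/M)$ be a global $M$-invariant type. Then $b\ind^K_M a$ if and only if some Morley sequence in $q$ over $M$ starting with $a$ is $Mb$-indiscernible.
\item (Symmetry) If $a\ind^K_M b$ then $b\ind^K_M a$.
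\item (Extension) If $a\ind^K_M b$, then for every $c$ there is $a'\equiv_{Mb}a$ with $a'\ind^K_M bc$.
\item If $\tp(a/Mb)$ extends to a global $M$-invariant type, for instance if it is finitely satisfiable in $M$, then $a\ind^K_M b$.
\item (Independence theorem) If $c_0\equiv_M c_1$, $c_0\ind^K_M a$, $c_1\ind^K_M b$ and $a\ind^K_M b$, then there is $c$ with $c\equiv_{Ma}c_0$ and $c\equiv_{Mb}c_1$.
\item (Transitivity) If $a\ind^K_M N$ and $a\ind^K_N b$, then $a\ind^K_M Nb$.
\end{enumerate}
\end{fact}

The type which we will omit is built from the following data.

\begin{definition}
A \emph{test pair} over a model $M_0$ of size $|T|$ consists of a formula $\rho(z,y)\in\CL$ and a global $M_0$-invariant type $q(y)$, with $y$ finite, such that
\begin{enumerate}
\item $\rho$ does not $q$-divide over $M_0$,
\item $\neg\rho(e,y)\in q$ for every tuple $e$ from $\FC$.
\end{enumerate}
\end{definition}

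\begin{lemma}\label{lemma:test}
Every theory with the independence property has a test pair.
\end{lemma}

\begin{proof}
Choose $\psi(z,w)$ and $(d_n)_{n<\omega}$ such that every pattern of truth values of the formulas $\psi(z,d_n)$ is consistent. Let $M_0$ be a model of size $|T|$ containing the $d_n$, and let $q_0(w)$ be their global limit type along a non-principal ultrafilter. Every pattern is then also consistent along a Morley sequence in $q_0$. Put $q(w^0,w^1):=q_0\otimes q_0$ and
$$\rho(z;w^0,w^1):=\psi(z,w^0)\wedge\neg\psi(z,w^1).$$
Condition (1) follows from the previous remark. Condition (2) holds because both coordinates of a realization of $q|_{M_0e}$ realize $q_0|_{e}$.
\end{proof}

Given a test pair and a Morley sequence $I=(a_t)_{t<\kappa}$ in $q$ over $M_0$, we put
$$r_I(z):=\{\rho(z,a_t)\mid t<\kappa\}.$$
This is a consistent type over a set of size $\kappa$. The following is immediate from (2).

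\begin{lemma}\label{lemma:omit}
Let $N\supseteq I$ be a model. If for every finite tuple $e$ from $N$ there is $t<\kappa$ with $a_t\models q|_e$, then $N$ omits $r_I$, and so $N$ is not $\kappa^+$-saturated.
\end{lemma}

\section{Rank}\label{sec:rank}

In this section $q(y)$ is a global type in finitely many variables, invariant over a model $M_0$. All base sets $A$ and $M$ contain $M_0$.

\subsection{Definition and basic properties}
For now $T$ is arbitrary. We begin with a version of Kim-independence which looks only at $q$. Relative notions of this kind appear in \cite{KR} and \cite{MutCon}.

\begin{definition}
We write $C\ind^q_A a$ if there is a Morley sequence $(a_i)_{i<\omega}$ in $q$ over $A$ which starts with $a$ and is indiscernible over $AC$.
\end{definition}

\begin{lemma}\label{lemma:basic}
\begin{enumerate}
\item Whether $C\ind^q_A a$ holds depends only on $\tp(ACa/M_0)$. If it holds, then $a\models q|_A$.
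\item If $C\ind^q_A a$, $M_0\subseteq A'\subseteq A$ and $C'\subseteq AC$, then $C'\ind^q_{A'}a$.
\item If $C\ind^q_{M_0F}a$ for every finite $F\subseteq A$, then $C\ind^q_A a$.
\item If $a\models q|_{AC}$, then $C\ind^q_A a$.
\item Let $a\models q|_A$. Then $C\ind^q_A a$ fails if and only if $\models\varphi(b,a)$ for some tuple $b$ from $C$ and some $\varphi(x,y)\in\CL(A)$ which $q$-divides over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1), (2) and (4) are clear, and (3) follows by compactness. In (5), a formula $\varphi$ as stated excludes a witnessing sequence. Suppose that there is no such formula. Let $p(x,y)=\tp(Ca/A)$ and let $(a_i)_{i<\omega}$ be Morley in $q$ over $A$. Then $\bigcup_i p(x,a_i)$ is realized by some $C'$. By Ramsey's theorem and compactness we may assume that $(a_i)_{i<\omega}$ is $AC'$-indiscernible. Now move $C'a_0$ to $Ca$ by an automorphism over $A$.
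\end{proof}

\begin{definition}\label{def:rank}
Let $\varphi(x,y)\in\CL(A)$ be a formula which $q$-divides over $A$, and put $Q=(\varphi,q)$. Let $\pi(x)$ be a partial type over $A$. A \emph{$Q$-pattern in $\pi$ over $A$} is a sequence $(a_\alpha)_{\alpha<\lambda}$ such that
\begin{enumerate}
\item $a_{<\alpha}\ind^q_A a_\alpha$ for every $\alpha<\lambda$,
\item $\pi(x)\cup\{\varphi(x,a_\alpha)\mid\alpha<\lambda\}$ is consistent.
\end{enumerate}
The rank $D^*_Q(\pi/A)\in\omega\cup\{\infty\}$ is the supremum of the lengths of finite such patterns. We say that \emph{$q$ has finite rank over $A$} if $D^*_Q(x=x/A)<\infty$ for every such $Q$.
\end{definition}

Thus every term of a pattern starts a Morley sequence in $q$ which witnesses dividing over the earlier terms. In \cite{DH}, the terms of the consistent branch realize $q$ over a growing chain of models, so the branch is itself a Morley sequence. By Lemma \ref{lemma:basic}(4), such a branch satisfies condition (1). Our construction cannot preserve Morley sequences, and this is why we allow more patterns. The two ranks do differ.

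\begin{example}
In the random graph, let $q$ be the type of a new isolated vertex, and let $\varphi(x_0x_1,y)$ say that $x_0x_1$ is an edge and $y$ is one of its ends. Then $\varphi$ is $2$-inconsistent along Morley sequences in $q$, so the rank of $x=x$ from \cite{DH} equals $1$. Two adjacent realizations of $q|_M$ form a pattern over $M$, so $D^*_{(\varphi,q)}(x=x/M)=2$.
\end{example}

A subsequence of a pattern is a pattern. By Lemma \ref{lemma:basic}(5), condition (1) of Definition \ref{def:rank} is type-definable over $A$. Hence, if the rank is infinite, compactness gives patterns of every ordinal length. The next lemma is the form in which we use finiteness.

\begin{lemma}\label{lemma:fodor}
Assume that $q$ has finite rank over $A$. Let $\mu>|A|+|T|$ be regular, let $(a_t)_{t<\mu}$ be a sequence of tuples, and let $(C_t)_{t<\mu}$ be an increasing continuous chain of sets of size less than $\mu$. Then the set of $t<\mu$ such that $a_{<t}\ind^q_A a_t$ holds but $C_t\ind^q_A a_t$ fails is not stationary in $\mu$.
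\end{lemma}

\begin{proof}
Suppose that it is stationary. For each limit $t$ in this set, Lemma \ref{lemma:basic}(5) and continuity give $s(t)<t$, a tuple $b_t$ from $C_{s(t)}$ and a $q$-dividing formula $\varphi_t\in\CL(A)$ with $\models\varphi_t(b_t,a_t)$. By Fodor's lemma, $s(t)$ is constant on a stationary set. Fewer than $\mu$ pairs $(\varphi_t,b_t)$ remain, so one pair $(\varphi,b)$ serves infinitely many $t$. The corresponding $a_t$ form an infinite $(\varphi,q)$-pattern over $A$, which is a contradiction.
\end{proof}

\subsection{Rank vs Kim-independence}
The following proposition extends the finiteness result of \cite{DH} to our patterns. It is essentially the theorem of \cite{KRtrans} that $\ind^K$-Morley sequences witness Kim-dividing. We include a proof, which follows the argument given there.

\begin{proposition}\label{prop:finite}
If $T$ is NSOP$_1$, then $q$ has finite rank over every model $M\supseteq M_0$.
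\end{proposition}

\begin{proof}
Otherwise there is a $(\varphi,q)$-pattern $(a_\alpha)_{\alpha<\lambda}$ over $M$ of length $\lambda=(|M|+|T|)^+$. We choose a continuous chain $(N_\alpha)_{\alpha<\lambda}$ of models of size less than $\lambda$, with $N_0=M$, and tuples $a'_\alpha$ from $N_{\alpha+1}$ such that
$$a'_{\leqslant\alpha}\equiv_M a_{\leqslant\alpha}\qquad\text{and}\qquad a'_\alpha\ind^K_M N_\alpha.$$
At step $\alpha$, take $a$ with $a'_{<\alpha}a\equiv_M a_{\leqslant\alpha}$. By Fact \ref{fact:kim}(1) and symmetry, $a\ind^K_M a'_{<\alpha}$. Extension then provides $a'_\alpha$.

Let $b$ realize $\{\varphi(x,a'_\alpha)\mid\alpha<\lambda\}$ and put $N=\bigcup_\alpha N_\alpha$. As $\lambda$ is regular and greater than $|T|$, there is $\delta<\lambda$ such that every formula over $N_\delta b$ with a solution in $N$ has a solution in $N_\delta$. Then $a'_\delta\ind^K_{N_\delta}b$ by Fact \ref{fact:kim}(4). Transitivity gives $a'_\delta\ind^K_M b$, and so $b\ind^K_M a'_\delta$. This is impossible, since $\varphi(x,a'_\delta)$ Kim-divides over $M$.
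\end{proof}

The relation $\ind^q$ need not survive an enlargement of the base. It does survive if we may choose where to put the new part of the base.

\begin{lemma}\label{lemma:amalg}
Let $T$ be NSOP$_1$ and let $M\supseteq M_0$ be a model. Assume that $C\ind^q_M a$ and that $\tp(C/Mc)$ is finitely satisfiable in $M$. Then there is $c'\equiv_{MC}c$ such that $C\ind^q_{Mc'}a$.
\end{lemma}

\begin{proof}
Let $J$ be a sequence witnessing $C\ind^q_M a$. Extend it to an $MC$-indiscernible sequence of order type $\omega^2$. The consecutive blocks of length $\omega$ form an $MC$-indiscernible Morley sequence in $q^{\otimes\omega}$ over $M$. So $C\ind^K_M J$ by Fact \ref{fact:kim}(1).

Choose $c_1\equiv_M c$ such that $J\models q^{\otimes\omega}|_{Mc_1}$. By Fact \ref{fact:kim}(4) and symmetry, we have $c_1\ind^K_M J$ and $c\ind^K_M C$. The independence theorem gives $c_2$ with $c_2\equiv_{MC}c$ and $c_2\equiv_{MJ}c_1$. Thus $J$ is Morley in $q$ over $Mc_2$ and indiscernible over $MC$.

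Let $J'$ be an $MCc_2$-indiscernible sequence realizing the Ehrenfeucht--Mostowski type of $J$ over $MCc_2$. Then $J'$ is Morley in $q$ over $Mc_2$, and $J'\equiv_{MC}J$. Take an automorphism over $MC$ sending $J'$ to $J$, and let $c'$ be the image of $c_2$. Now $J$ witnesses $C\ind^q_{Mc'}a$.
\end{proof}

\section{Exact saturation in NSOP$_1$ theories}\label{sec:main}

In this section $T$ is unstable and NSOP$_1$, $\nu:=|T|$, and $\kappa$ is a singular cardinal with $\kappa^\nu=\kappa$. By K\"onig's theorem, $\cf\kappa>\nu$.

\subsection{Large sets}
Let $P$ be the set of subsets of $\kappa$ of size at most $\nu$. From now on, \emph{club} means closed and unbounded in $P$. We use two standard facts (see Chapter 8 of \cite{Jech}). The sets $u\in P$ closed under $\nu$ given finitary functions on $\kappa$ form a club. Moreover, if $\mathcal C_v$ is a club for each finite $v\subseteq\kappa$, then club many $u$ belong to $\mathcal C_v$ for all finite $v\subseteq u$.

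We call $Y\subseteq\kappa$ \emph{null} if $Y\cap\mu^+$ is non-stationary in $\mu^+$ for all sufficiently large cardinals $\mu<\kappa$. Bounded sets are null. Since $\cf\kappa>\nu$, a union of $\nu$ null sets is null.

\begin{lemma}\label{lemma:labels}
There are pairwise disjoint non-null sets $S_u\subseteq\kappa$, for $u\in P$, such that $u\subseteq t$ whenever $t\in S_u$.
\end{lemma}

\begin{proof}
List $P$ without repetitions as $(u_\alpha)_{\alpha<\kappa}$. For each infinite cardinal $\mu<\kappa$, split the interval $[\mu,\mu^+)$ into disjoint sets $S^\mu_\alpha$, $\alpha<\mu^+$, which are stationary in $\mu^+$. Let $S_{u_\alpha}$ consist of all $t>\sup u_\alpha$ which lie in some $S^\mu_\alpha$. Each $u_\alpha$ is bounded in $\kappa$, so $S_{u_\alpha}\cap\mu^+$ is stationary for all sufficiently large $\mu$.
\end{proof}

Fix such sets. We call $Y\subseteq\kappa$ \emph{large} if $S_u\setminus Y$ is null for club many $u$. A large set is non-empty.

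\subsection{Good models}
By Lemma \ref{lemma:test}, we can fix a test pair $(\rho,q)$ over a model $M_0$. Choose a continuous chain of models $(M_t)_{t\leqslant\kappa}$ starting with $M_0$, with $|M_t|\leqslant|t|+\nu$, and tuples $a_t\models q|_{M_t}$ from $M_{t+1}$. Then $I=(a_t)_{t<\kappa}$ is a Morley sequence in $q$ over $M_0$.

\begin{definition}
An ordinal $t<\kappa$ \emph{passes} over a set $A$ if $a_{<t}\ind^q_{M_0A}a_t$. A model $N\supseteq M_0I$ is \emph{good} if for every finite $F\subseteq N$ the set of $t$ which pass over $F$ is large.
\end{definition}

The model $M_\kappa$ is good. Indeed, if $F\subseteq M_s$, then every $t\geqslant s$ passes over $F$, by Lemma \ref{lemma:basic}(4). The union of a chain of good models is good, because the definition involves only finite sets. By Lemma \ref{lemma:omit}, a good model is not $\kappa^+$-saturated.

For a sequence $(e_s)_{s<\kappa}$ and $u\subseteq\kappa$, we write $e_u$ for $(e_s)_{s\in u}$, and also for the range of this tuple.

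\begin{lemma}\label{lemma:diagonal}
Let $N=\{e_s\mid s<\kappa\}$ be good. Then for club many $u$, the set of $t\in S_u$ which do not pass over $e_u$ is null.
\end{lemma}

\begin{proof}
For each finite $v\subseteq\kappa$, choose a club $\mathcal C_v$ witnessing that the set of $t$ which pass over $e_v$ is large. Suppose that $u\in\mathcal C_v$ for all finite $v\subseteq u$. There are at most $\nu$ such $v$. So, outside a null set, each $t\in S_u$ passes over all the sets $e_v$. By Lemma \ref{lemma:basic}(3), it passes over $e_u$.
\end{proof}

The next proposition is the main step. We build a type greedily, making each $t$ pass whenever we can. Only afterwards do we check, using the finished type, that we succeeded often enough.

\begin{proposition}\label{prop:step}
Let $N$ be a good model of size $\kappa$, let $B\subseteq N$ with $|B|<\kappa$, and let $p\in S_1(B)$. Then there is a good model $N'\succeq N$ of size $\kappa$ which realizes $p$.
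\end{proposition}

\begin{proof}
Write $N=\{e_s\mid s<\kappa\}$ and put
$$C_t:=M_0\,B\,e_{<t}\,a_{<t}\qquad(t\leqslant\kappa).$$
This chain is increasing and continuous, $|C_t|\leqslant|B|+|t|+\nu$, and $C_\kappa=N$.

\medskip\noindent\textbf{Step 1:} \textit{construction of a type.}
Take variables $x=(x_t)_{t<\kappa}$ and one more variable $w$. There are $\kappa$ formulas $\theta(x,w)\in\CL(N)$. For all sufficiently large $t$, a given one of them uses only variables from $x_{<t}w$ and parameters from $C_t$. Hence we can choose formulas $\theta_t(x_{<t},w)\in\CL(C_t)$, for $0<t<\kappa$, among which every $\theta$ appears.

We define an increasing sequence of complete types $p_t(x_{<t})\in S(C_t)$, for $0<t\leqslant\kappa$. Let $p_1$ extend $p(x_0)$, and take unions at limits. Given $p_t$, choose a realization $d_{<t}$ of $p_t$, subject to the following rule:
\begin{enumerate}
\item[$(*)$] if $t\in S_u$ and $p_t$ has a realization $d_{<t}$ such that $t$ passes over $d_u$, then we choose such a realization.
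\end{enumerate}
The rule makes sense, since $u$ is determined by $t$ and $u\subseteq t$. Then choose $d_t$ satisfying $\theta_t(d_{<t},w)$ if this formula has a solution, and arbitrarily otherwise. Put $p_{t+1}:=\tp(d_{\leqslant t}/C_{t+1})$.

Let $c=(c_t)_{t<\kappa}$ realize $p_\kappa$ and put $N':=\{c_t\mid t<\kappa\}$. By the choice of the $\theta_t$ and the Tarski--Vaught test, $N'$ is a model. It contains $N$, because of the formulas $w=e_s$, and $c_0\models p$.

\medskip\noindent\textbf{Step 2:} \textit{choice of a club.}
Let $F\subseteq N'$ be finite. Club many $u$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] $M_0\subseteq e_u$ and $F\subseteq c_u$,
\item[(b)] every formula over $e_uc_u$ with a solution in $N$ has a solution in $e_u$,
\item[(c)] the set of $t\in S_u$ which do not pass over $e_u$ is null.
\end{enumerate}
For (b) it suffices that $u$ is closed under $\nu$ functions which choose indices of solutions. (This is the reflection argument used for local character in \cite{KRSloc}.) Condition (c) is Lemma \ref{lemma:diagonal}.

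Fix such a $u$ and put $M:=e_u$. By (b), $M$ is a model and $\tp(N/Mc_u)$ is finitely satisfiable in $M$. It is enough to show that, outside a null set, each $t\in S_u$ passes over $c_u$, and hence over $F$.

\medskip\noindent\textbf{Step 3:} \textit{use of the rank.}
By Proposition \ref{prop:finite}, $q$ has finite rank over $M$. Apply Lemma \ref{lemma:fodor} to each cardinal $\mu^+$ with $|B|+\nu\leqslant\mu<\kappa$. Together with (c), this shows that outside a null set each $t\in S_u$ satisfies
$$C_t\ind^q_M a_t.$$

\medskip\noindent\textbf{Step 4:} \textit{the rule was applicable.}
Fix $t>0$ as in Step 3. Since $u\subseteq t$, we have $M\subseteq C_t\subseteq N$. By Lemma \ref{lemma:amalg}, there is $c'\equiv_{C_t}c_u$ with $C_t\ind^q_{Mc'}a_t$. By Lemma \ref{lemma:basic}(2), $t$ passes over $c'$. An automorphism over $C_t$ sending $c_u$ to $c'$ sends $c_{<t}$ to a realization of $p_t$. So the hypothesis of $(*)$ was satisfied, and $t$ passes over $d_u$, where $d_{<t}$ is the realization chosen at step $t$.

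Finally, $c_u\equiv_{C_{t+1}}d_u$ and $M_0a_{\leqslant t}\subseteq C_{t+1}$. By Lemma \ref{lemma:basic}(1), $t$ passes over $c_u$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be an unstable NSOP$_1$ theory and let $\kappa$ be a singular cardinal with $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$. Then $T$ has a $\kappa$-saturated model of size $\kappa^+$ which is not $\kappa^+$-saturated.
\end{theorem}

\begin{proof}
We build a continuous chain $(N_\xi)_{\xi<\kappa^+}$ of good models of size $\kappa$, starting with $M_\kappa$ and using Proposition \ref{prop:step} at successor steps. There are at most $2^\kappa=\kappa^+$ types in one variable over subsets of a given $N_\xi$. By the usual bookkeeping we can therefore arrange that every such type over a set of size less than $\kappa$ is realized at some later step. The union of the chain is $\kappa$-saturated. It is good, so it is not $\kappa^+$-saturated.
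\end{proof}

Together with the stable case, this proves Theorem A. By Solovay's theorem (\cite{Sol}), a singular strong limit cardinal $\kappa$ above a strongly compact cardinal satisfies $2^\kappa=\kappa^+$. So we obtain the following, at cardinals where $\square_\kappa$ fails.

\begin{corollary}
An NSOP$_1$ theory $T$ has exact saturation at every singular strong limit cardinal of cofinality greater than $|T|$ which lies above a strongly compact cardinal.
\end{corollary}

\section{Simple theories}\label{sec:simple}

Cardinal arithmetic entered Section \ref{sec:main} because the base attached to each $t$ had size $|T|$, and we needed enough such bases. In a simple theory, base monotonicity allows the bases to be arbitrarily large.

Let $T$ be simple and unstable, and let $\ind$ denote forking independence. We freely use its standard properties (\cite{KP}), including the independence theorem for Lascar strong types: if $c_0\equiv^{\mathrm{Ls}}_A c_1$, $c_0\ind_A B$, $c_1\ind_A C$ and $B\ind_A C$, then there is $c\ind_A BC$ with $c\equiv_{AB}c_0$ and $c\equiv_{AC}c_1$.

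Let $\kappa(T)$ be the least infinite cardinal such that every type in finitely many variables does not fork over some subset of its domain of size less than $\kappa(T)$. Thus $\kappa(T)\leqslant|T|^+$, and $\kappa(T)=\aleph_0$ if $T$ is supersimple. Fix a singular $\kappa>|T|$ with $\cf\kappa\geqslant\kappa(T)$. Fix also a test pair $(\rho,q)$ over $M_0$ and a Morley sequence $I=(a_t)_{t<\kappa}$ in $q$ over $M_0$.

\begin{definition}
A \emph{layering} of a set $A\supseteq M_0I$ is a family $(A^t)_{t<\kappa}$ of subsets of $A$ containing $M_0$ such that, with $D^t:=a_{<t}\cup\bigcup_{s\leqslant t}A^s$, we have
\begin{enumerate}
\item[(L1)] $a_t\models q|_{A^t}$ for every $t$,
\item[(L2)] $a_t\ind_{M_0}D^t$ for every $t$,
\item[(L3)] each element of $A$ lies in $A^t$ for all but fewer than $\kappa$ many $t$.
\end{enumerate}
\end{definition}

The sets $D^t$ increase with $t$, but the sets $A^t$ need not. For example, $A^t:=M_0a_{<t}$ defines a layering of $M_0I$.

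\begin{proposition}\label{prop:simple}
Let $(A^t)_{t<\kappa}$ be a layering of $A$, let $B\subseteq A$ with $|B|<\kappa$, and let $p\in S_1(B)$. Then there are $c\models p$ and a layering of $Ac$ whose $t$-th set is either $A^t$ or $A^tc$, for each $t$.
\end{proposition}

\begin{proof}
Choose $B_0\subseteq B$ with $|B_0|<\kappa(T)$ such that $p$ does not fork over $B_0$. Put
$$Y:=\{t<\kappa\mid B_0\subseteq A^t\text{ and }B\ind_{D^t}a_t\}.$$

\medskip\noindent\textbf{Step 1:} \textit{$|\kappa\setminus Y|<\kappa$.}
The first condition fails for fewer than $\kappa$ many $t$, by (L3) and since $|B_0|<\cf\kappa$. Let $b$ be a finite tuple from $B$. As $a_t$ lies in $D^{t+1}$ and there is no forking chain of length $|T|^+$, the relation $b\ind_{D^t}a_t$ fails for at most $|T|$ many $t$. Hence the second condition fails for at most $|B|+|T|$ many $t$.

\medskip\noindent\textbf{Step 2:} \textit{construction of $c$.}
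We define an increasing chain of types $p_t\in S_1(BD^ta_t)$ which extend $p$ and do not fork over $B_0$. At step $t$, extend $p\cup\bigcup_{s<t}p_s$ to a type over $BD^t$ which does not fork over $B_0$, and let $c_0$ realize it. If $t\notin Y$, let $p_t$ be any further extension which does not fork over $B_0$.

Suppose that $t\in Y$. By (L2), symmetry and transitivity, $a_t\ind_{M_0}BD^t$. Since $M_0B_0\subseteq A^t\subseteq D^t$, we get
$$a_t\ind_{A^t}BD^t\qquad\text{and}\qquad c_0\ind_{A^t}BD^t.$$
Take $a'\models q|_{A^tc_0}$. By (L1), a Morley sequence in $q$ over $A^ta_ta'$ continues both $a_t$ and $a'$ to $A^t$-indiscernible sequences. So $a'\equiv^{\mathrm{Ls}}_{A^t}a_t$, and there is $c_1$ with $c_1a_t\equiv^{\mathrm{Ls}}_{A^t}c_0a'$. Then $a_t\models q|_{A^tc_1}$, and in particular $c_1\ind_{A^t}a_t$. The independence theorem gives $c_2\ind_{A^t}BD^ta_t$ with $c_2\equiv_{BD^t}c_0$ and $c_2\equiv_{A^ta_t}c_1$. By transitivity, $p_t:=\tp(c_2/BD^ta_t)$ does not fork over $B_0$.

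Let $c$ realize $\bigcup_t p_t$. By construction, $a_t\models q|_{A^tc}$ for all $t\in Y$.

\medskip\noindent\textbf{Step 3:} \textit{the new layering.}
Add $c$ to $A^t$ exactly when $t\in Y$. Conditions (L1) and (L3) follow from Steps 2 and 1. The set $D^t$ can change only if $t\geqslant\min Y$, and then $B_0\subseteq D^t$. As $p_t$ does not fork over $B_0$, we have $c\ind_{D^t}a_t$. With the old condition (L2), this yields $a_t\ind_{M_0}D^tc$.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $T$ be simple and unstable, and let $\kappa>|T|$ be singular with $\cf\kappa\geqslant\kappa(T)$. Then $T$ has exact saturation at $\kappa$.
\end{theorem}

\begin{proof}
Suppose that we have an increasing chain of sets with layerings, in which the $t$-th sets increase for each $t$. By finite character, the unions of the $t$-th sets form a layering of the union. So Proposition \ref{prop:simple} can be iterated transfinitely.

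Start with $M_0I$ and perform $\kappa^+$ rounds. In each round, realize one by one all types in one variable over subsets of size less than $\kappa$ of the set obtained before that round. The resulting set $N$ is a $\kappa$-saturated model with a layering $(N^t)_{t<\kappa}$. By (L3), each finite tuple $e$ from $N$ lies in some $N^t$, and then $a_t\models q|_e$ by (L1). We conclude by Lemma \ref{lemma:omit}.
\end{proof}

Together with the stable case, this proves Theorem B.

\section{Further examples}\label{sec:examples}

Theorem A applies to $\omega$-free PAC fields, to infinite-dimensional vector spaces with a generic bilinear form over an algebraically closed field, and to parametrized equivalence relations, all of which are NSOP$_1$ and not simple (see \cite{CR}). The next example shows that one should not expect to derive Theorem A from \cite{KRScrit} or from the method of Section \ref{sec:simple}.

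\begin{example}\label{ex:function}
Let $T$ be the model completion of the empty theory in the language with one binary function $f$. It is NSOP$_1$ by \cite{KruR}. If the elements $e_i$ are distinct, then $\{f(x,e_i)=d_i\}_i$ is consistent for any choice of the $d_i$.

First, let $\lambda$ be any cardinal and let $N_0$ be a model containing distinct elements $e_i$, $i<\lambda$. We continue it to a continuous chain of models. Given $N_i$, take a long non-constant $N_i$-indiscernible sequence $J_i$ of elements. Take $d_i$ such that $f(d_i,w)=d_i$ holds exactly for the terms $w$ of $J_i$ with even index, and let $N_{i+1}\supseteq N_iJ_id_i$. The formulas $f(x,e_i)=d_i$ are jointly consistent. If $c$ satisfies the $i$-th one, then no final segment of $J_i$ is indiscernible over $N_ic$. Unshreddability is a bound on the length of chains of this kind, and here there is no bound.

Second, let $\kappa$ be singular, let $I$ be a Morley sequence of length $\kappa$ for a test pair with $z$ a single variable, and let $N\supseteq M_0I$ be $\kappa$-saturated. Then no family $(N^t)_{t<\kappa}$ satisfies (L1) and (L3) for $N$. Suppose otherwise, and put $E(e):=\{t\mid e\notin N^t\}$. Let $(\kappa_i)_{i<\cf\kappa}$ be cofinal in $\kappa$. By the pigeonhole principle, there are distinct $e_i\in N$, $i<\cf\kappa$, such that the cardinals $|E(e_i)|$ are bounded below $\kappa$. Choose $d_i\in N$ realizing $\{\rho(z,a_t)\mid t<\kappa_i\}$, and $c\in N$ with $f(c,e_i)=d_i$ for all $i$. Take $t$ outside $E(c)\cup\bigcup_iE(e_i)$ and $i$ with $t<\kappa_i$. Then $d_i$ is definable over $N^t$, so $a_t\models q|_{d_i}$. This contradicts $\models\rho(d_i,a_t)$.
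\end{example}

\section{Beyond NSOP$_1$}\label{sec:beyond}

The argument of Section \ref{sec:main} concerns a single invariant type, so it can work in theories where other types behave badly.

\begin{theorem}\label{thm:general}
Let $T$ be any complete theory with a test pair $(\rho,q)$ over $M_0$. Assume that for every model $M\supseteq M_0$ of size $|T|$,
\begin{enumerate}
\item[(R)] $q$ has finite rank over $M$,
\item[(A)] if $C\ind^q_M a$ and $\tp(C/Mc)$ is finitely satisfiable in $M$, then $C\ind^q_{Mc'}a$ for some $c'\equiv_{MC}c$.
\end{enumerate}
Then $T$ has exact saturation at every singular $\kappa$ with $\kappa^{|T|}=\kappa$ and $2^\kappa=\kappa^+$.
\end{theorem}

\begin{proof}
In Section \ref{sec:main}, the assumptions on $T$ were used three times: to find a test pair, to obtain (R) in Step 3 of Proposition \ref{prop:step}, and to obtain (A) in Step 4.
\end{proof}

\begin{example}
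Let $T$ be the theory of the generic triangle-free graph, which has SOP$_1$. Let $\rho$ be the edge relation and let $q$ be the type of a new isolated vertex. This is a test pair. Adding pairwise non-adjacent twins of a vertex creates no triangle. Hence $C\ind^q_A a$ holds if and only if $a\models q|_A$ and $a\notin C$. It follows that the terms of a $(\varphi,q)$-pattern are distinct, and that each of them is a coordinate of every tuple realizing the branch. So the rank is at most $|x|$, and (R) holds. In (A), finite satisfiability gives $c\cap C\subseteq M$, and the free amalgam of $MCc$ and $MCa$ over $MC$ provides $c'$.
\end{example}

\begin{example}
Condition (A) cannot be dropped. In a dense linear order, let $\rho(z,y)$ be $z>y$ and let $q$ be the type at $+\infty$. This is a test pair. Again $C\ind^q_A a$ holds if and only if $a\models q|_A$ and $a\notin C$, so (R) holds. However, the theory has exact saturation at no singular cardinal.
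\end{example}

We close with the two questions mentioned in the introduction.

\begin{question}
Does ZFC prove that every NSOP$_1$ theory $T$ has exact saturation at every singular cardinal of cofinality greater than $|T|$?
\end{question}

One may also ask for an exactly saturated model which expands to a model of a prescribed theory $T_1\supseteq T$ with $|T_1|=|T|$. Malliaris and Shelah showed that SOP$_2$ makes this impossible for a suitable $T_1$ (\cite{MS}). Kaplan, Ramsey and Shelah showed that it is possible for unstable simple theories, under set-theoretic assumptions which include a square principle (\cite{KRSpc}). Our proof does not carry over, because Lemma \ref{lemma:amalg} would be needed for types in the language of $T_1$.

\begin{question}
Does Theorem A hold in this pseudo-elementary form for unstable NSOP$_1$ theories?
\end{question}

\begin{thebibliography}{99}

\bibitem{Che}
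Artem Chernikov.
\newblock SOP$_2$=SOP$_3$.
\newblock arXiv:2608.13291, 2026.

\bibitem{CR}
Artem Chernikov and Nicholas Ramsey.
\newblock On model-theoretic tree properties.
\newblock {\em Journal of Mathematical Logic}, 16(2), 2016.

\bibitem{DH}
Jan Dobrowolski and Daniel Max Hoffmann.
\newblock On rank not only in NSOP$_1$ theories.
\newblock arXiv preprint, November 2021.

\bibitem{Jech}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Third millennium edition, Springer, 2003.

\bibitem{KR}
Itay Kaplan and Nicholas Ramsey.
\newblock On Kim-independence.
\newblock {\em Journal of the European Mathematical Society}, 22:1423--1474, 2020.

\bibitem{KRtrans}
Itay Kaplan and Nicholas Ramsey.
\newblock Transitivity of Kim-independence.
\newblock {\em Advances in Mathematics}, 379:107573, 2021.

\bibitem{KRSloc}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Local character of Kim-independence.
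\newblock {\em Proceedings of the American Mathematical Society}, 147:1719--1732, 2019.

\bibitem{KRScrit}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Criteria for exact saturation and singular compactness.
\newblock {\em Annals of Pure and Applied Logic}, 172(9), 2021.

\bibitem{KRSpc}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Exact saturation in pseudo-elementary classes for simple and stable theories.
\newblock {\em Journal of Mathematical Logic}, 23(2), 2023.

\bibitem{KSS}
Itay Kaplan, Saharon Shelah, and Pierre Simon.
\newblock Exact saturation in simple and NIP theories.
\newblock {\em Journal of Mathematical Logic}, 17(1), 2017.

\bibitem{KP}
Byunghan Kim and Anand Pillay.
\newblock Simple theories.
\newblock {\em Annals of Pure and Applied Logic}, 88:149--164, 1997.

\bibitem{KruR}
Alex Kruckman and Nicholas Ramsey.
\newblock Generic expansion and Skolemization in NSOP$_1$ theories.
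\newblock {\em Annals of Pure and Applied Logic}, 169(8):755--774, 2018.

\bibitem{MS}
Maryanthe Malliaris and Saharon Shelah.
\newblock Model-theoretic applications of cofinality spectrum problems.
\newblock {\em Israel Journal of Mathematics}, 220:947--1014, 2017.

\bibitem{Mut}
Scott Mutchnik.
\newblock On NSOP$_2$ theories.
\newblock arXiv:2206.08512, 2022.

\bibitem{MutCon}
Scott Mutchnik.
\newblock Conant-independence and generalized free amalgamation.
\newblock arXiv:2210.07527, 2022.

\bibitem{Sh900}
Saharon Shelah.
\newblock Dependent theories and the generic pair conjecture.
\newblock {\em Communications in Contemporary Mathematics}, 17(1), 2015.

\bibitem{Sol}
Robert M. Solovay.
\newblock Strongly compact cardinals and the GCH.
\newblock In {\em Proceedings of the Tarski Symposium}, pages 365--372. American Mathematical Society, 1974.

\end{thebibliography}

\end{document}
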